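# On constant mean curvature foliations of de Sitter spacetimes.

Claude

*Autonomous unpublished manuscript*

**Abstract:** We construct, in every dimension at least 4, open families of maximal, globally hyperbolic, spatially compact de Sitter spacetimes which have no foliation by Cauchy hypersurfaces of constant mean curvature. This settles the existence problem left open by Andersson–Barbot–Béguin–Zeghib in [2]. In dimension 4, we determine exactly which topologies carry such examples. In every dimension at least 4, we also determine which de Sitter spacetimes have a constant mean curvature time function.

## 1 - Introduction.

**1.1 - The foliation problem.** Let $M:=M^{n+1}$ be a maximal, globally hyperbolic, spatially compact spacetime. We call $M$ a **de Sitter spacetime** whenever its sectional curvature is constant and equal to $1$. Cauchy hypersurfaces will always be smooth and spacelike. The **mean curvature** of such a hypersurface is $H:=\frac1n\mathrm{Tr}(A)$, where $A:=\nabla\nu$ and $\nu$ is the future-pointing unit normal.

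A **CMC foliation** of $M$ is a partition of $M$ into Cauchy hypersurfaces, each of constant mean curvature. No transverse regularity is required. We say that $M$ has a **CMC time function** whenever it has a CMC foliation along which $H$ strictly decreases towards the future.

In [2], Andersson–Barbot–Béguin–Zeghib prove that $M$ has a CMC foliation whenever its curvature is constant and non-positive. For de Sitter spacetimes, they obtain in general a foliation only near the singularity. They show that it is global when $n=2$ and in the almost-Fuchsian case, and they observe that certain homogeneous examples have a CMC foliation but no CMC time function. Their work leaves open whether a global CMC foliation always exists. We show that it does not.

**Theorem 1.1.1, Non-existence**

*Let $N_1$ and $N_2$ be closed, conformally flat manifolds of dimension $n\geqslant3$ and of positive scalar curvature, whose fundamental groups are non-trivial and not both of order $2$. There exists a non-empty open family of de Sitter spacetimes, with Cauchy hypersurface $N_1\#N_2$, which have no CMC foliation.*

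**Remark 1.1.1.** Theorem 1.1.1 is proven in Section 4.3. Openness refers to the smooth topology on the conformal boundaries described below. One may take, for example, $N_1=N_2=\mathbb S^{n-1}\times\mathbb S^1$.

In dimension $3+1$, these topologies are the only ones that occur.

**Theorem 1.1.2, Topological classification**

*A closed, orientable $3$-manifold is the Cauchy hypersurface of some de Sitter spacetime without CMC foliation if and only if it is a connected sum, other than $\mathbb{RP}^3\#\mathbb{RP}^3$, of at least two manifolds, each of which is $\mathbb S^2\times\mathbb S^1$ or a non-simply connected spherical space form.*

**Remark 1.1.2.** Theorem 1.1.2 is proven in Section 5.3.

In variable curvature, Bartnik [3] and Chruściel–Isenberg–Pollack [6] constructed spacetimes containing no CMC Cauchy hypersurface at all. The obstruction here is of a different kind. Our examples contain a Cauchy hypersurface of every constant mean curvature $H>1$, and these foliate a neighbourhood of the singularity.

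**1.2 - The conformal boundary.** From now on $n\geqslant3$. Let $N$ be a closed, connected, conformally flat $n$-manifold, let $Y$ be its universal cover, and let $\phi:Y\to\mathbb S^n$ be its developing map. A **ball** of $Y$ is a compact subset that $\phi$ maps homeomorphically onto a closed round ball. The space $\tilde M$ of balls of $Y$ is locally modelled on de Sitter space, and we write $M(N):=\tilde M/\pi_1(N)$. By Scannell's classification [16] (see also [2]), the de Sitter spacetimes are, up to time reversal, precisely the spaces $M(N)$. The Cauchy hypersurfaces of $M(N)$ are diffeomorphic to $N$.

The pair $(Y,\phi)$ is an asymptotic Plateau problem in the sense of Labourie [12]. Following Smith [19], we say that $N$ is of **finite type** $k\in\{0,1,2\}$ whenever $\phi$ maps $Y$ homeomorphically onto the complement of $k$ points. In all other cases we call $N$ **non-elementary**. We denote the Yamabe constant of $N$ by $\mathrm{Yam}(N)$.

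**Theorem 1.2.1, Time functions**

*$M(N)$ has a CMC time function if and only if $\mathrm{Yam}(N)\leqslant0$ and $N$ is not of finite type $1$. In this case the mean curvatures of the leaves fill $]1,\infty[$, and every CMC Cauchy hypersurface is a leaf.*

When $\mathrm{Yam}(N)>0$, the answer depends on finer geometry. Given a metric in the conformal class of $N$, let

$$P:=\frac1{n-2}\Big(\mathrm{Ric}-\frac{\mathrm{Scal}}{2(n-1)}\mathrm{Id}\Big)\tag{1.1}$$

be its Schouten endomorphism, whose trace is $\mathrm{Scal}/2(n-1)$. For $\delta>0$, we call $N$ **$\delta$-positive** whenever, for some such metric, the eigenvalues of $P$ lie in $[-1,1]$ and $\mathrm{Tr}(P)\geqslant\delta$. A **neck** of length $2L$ is a conformal embedding of $]-L,L[\times\mathbb S^{n-1}$ into $N$. It is **essential** whenever a lift of its central sphere cuts $Y$ into two components, neither of which is relatively compact.

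**Theorem 1.2.2, Long necks**

*For all $n\geqslant3$ and $\delta>0$, there exists $L>0$ with the following property. If $N$ is non-elementary, is $\delta$-positive, and has an essential neck of length $2L$, then $M(N)$ has no CMC foliation.*

Positivity alone is not an obstruction.

**Theorem 1.2.3, Persistence**

*Suppose that $\mathrm{Yam}(N)=0$ and that $N$ is not of finite type $1$. Then $M(N')$ has a CMC foliation for every flat conformal structure $N'$ sufficiently close to $N$.*

**Remark 1.2.1.** These three theorems are proven in Sections 5.1, 4.2 and 5.2 respectively.

Our strategy has a parallel in Smith's solution [19] of the asymptotic Plateau problem. There, the round balls contained in $(Y,\phi)$ yield a priori $C^0$ bounds, in the manner of Kulkarni–Pinkall [11], and the only degenerate limits are tubes about geodesics, which correspond to finite type $2$. We work in the dual space, where the balls are the points of the spacetime, and with mean curvature in place of special lagrangian curvature. A lengthening neck makes $(Y,\phi)$ converge to a problem of finite type $2$. The tubes of the limit have a least mean curvature $h_*$, and we show that a foliation can only cross the neck if some of its leaves have mean curvature close to $h_*$. However, a universal gap separates $h_*$ from the mean curvatures that occur in non-elementary spacetimes.

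**1.3 - Summary and open problems.** The argument is divided into four chapters.

**Chapter 2:** We describe two families of barriers: tubes, and the de Sitter duals of Epstein's hypersurfaces [7].

**Chapter 3:** We prove a priori estimates and compactness, and we deduce the gap theorem. The gradient estimate uses Alexandrov reflection [1], in the form developed for scalar curvature by Caffarelli–Gidas–Spruck [4], Schoen [17] and Ye [20].

**Chapter 4:** We study the rotationally symmetric limits and prove non-existence.

**Chapter 5:** We prove the existence results. The part concerning $H>1$ follows the barrier method of [2]. The role of the Yamabe constant, and the perturbation argument near infinity, have riemannian precedents in the work [13] of Mazzeo–Pacard.

Two questions remain.

(1) We do not characterise the individual structures of positive Yamabe constant whose spacetimes have a CMC foliation. Section 5.3 shows that both behaviours occur on a single manifold.

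(2) Our constants are obtained by compactness. It would be interesting to know the optimal constant in Theorem 3.4.1.

## 2 - De Sitter spacetimes and barriers.

**2.1 - Preliminaries.** Let $\mathrm{dS}:=\{X\in\mathbb R^{n+1,1}\mid\langle X,X\rangle=1\}$, and view $\mathbb S^n$ as the space of future null rays. We identify $X$ with the round ball $\{[\xi]\mid\langle X,\xi\rangle\geqslant0\}$. Its causal future consists of the balls it contains.

Write $\mathbb S^n=\mathbb R^n\cup\{\infty\}$. The balls omitting $\infty$ are parametrised by their euclidean centres $x$ and radii $r$. In these coordinates the metric is $r^{-2}(|dx|^2-dr^2)$, and $r$ decreases towards the future. The graph $r=u(x)$ is spacelike when $|Du|<1$, and its mean curvature is

$$H=\frac1{\sqrt{1-|Du|^2}}-\frac un\,\mathrm{div}\Big(\frac{Du}{\sqrt{1-|Du|^2}}\Big).\tag{2.1}$$

We will use three umbilic families. The hypersurfaces $r=\text{const}$ have $H=1$. The balls of a given radius $\alpha$ in a round metric form a hypersurface with $H=\cos(\alpha)$. The points at lorentzian distance $\ell$ to the future of a given point form a hypersurface with $H=\coth(\ell)$.

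The **maximum principle** takes the following form. Suppose that two spacelike hypersurfaces touch at an interior point, and that the first lies locally in the past of the second. Then $H_1\leqslant H_2$ at this point. If, in addition, $H_1$ and $H_2$ are constant and $H_1\geqslant H_2$, then the hypersurfaces coincide near this point.

Now suppose that $M$ has a CMC foliation. Label each leaf by the parameter at which it meets a fixed inextendible, future-directed timelike curve. The resulting function on $M$ increases towards the future, and it is continuous because the chronological past and future of each leaf are open. Every compact set therefore has an **earliest** and a **latest** leaf meeting it. The maximum principle yields the following.

**Lemma 2.1.1**

*Let $\Sigma$ be a Cauchy hypersurface in a spacetime with a CMC foliation. The earliest leaf meeting $\Sigma$ has mean curvature at most $\max H_\Sigma$, and the latest has mean curvature at least $\min H_\Sigma$.*

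We will use three known results.

**Theorem 2.1.2, Gerhardt [8]**

*Let $\Sigma_-$ and $\Sigma_+$ be disjoint Cauchy hypersurfaces of a spatially compact, globally hyperbolic spacetime, with $\Sigma_-$ in the past of $\Sigma_+$. If $H_{\Sigma_-}>c>H_{\Sigma_+}$, then a Cauchy hypersurface of constant mean curvature $c$ lies between them.*

**Theorem 2.1.3, Andersson–Barbot–Béguin–Zeghib [2]**

*If $N$ is not of finite type $0$ or $1$, then $M(N)$ contains Cauchy hypersurfaces of arbitrarily large constant mean curvature.*

**Remark 2.1.1.** The sign convention of [2] is opposite to ours.

**Theorem 2.1.4, Schoen–Yau [18] (see also [5])**

*If $\mathrm{Yam}(N)>0$, then $\phi$ is injective.*

**2.2 - Tubes.** Let $p\neq q$ be points of $\mathbb S^n=\partial_\infty\mathbb H^{n+1}$. For a ball $X$ omitting both, let $t_{p,q}(X)$ be the distance in $\mathbb H^{n+1}$ from the geodesic $pq$ to the hyperplane spanned by $\partial X$. We call the level sets of this function **tubes**. They are dual to the equidistant cylinders about the geodesic.

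When $(p,q)=(0,\infty)$, the function $t:=t_{0,\infty}$ satisfies $\cosh(t)=|x|/r$. Define coordinates $(s,\omega,\eta)\in\mathbb R\times\mathbb S^{n-1}\times]-\infty,0[$ by

$$x=e^s\cosh(\eta)\,\omega,\qquad r=-e^s\sinh(\eta).\tag{2.2}$$

Then $\eta=\log\tanh(t/2)$, and the metric is

$$\sinh^2(t)(ds^2-d\eta^2)+\cosh^2(t)\,d\omega^2=-dt^2+\sinh^2(t)\,ds^2+\cosh^2(t)\,d\omega^2.\tag{2.3}$$

The tube at height $t$ therefore has mean curvature

$$h(t):=\frac1n\big(\coth(t)+(n-1)\tanh(t)\big).\tag{2.4}$$

More generally, the rotationally symmetric graph $\eta=f(s)$ has mean curvature

$$H=\frac{h(t)}{\sqrt{1-f'^2}}+\frac{f''}{n\sinh(t)(1-f'^2)^{3/2}}.\tag{2.5}$$

Define

$$t_*:=\mathrm{arctanh}\Big(\frac1{\sqrt{n-1}}\Big),\qquad h_*:=h(t_*)=\frac{2\sqrt{n-1}}n<1.\tag{2.6}$$

The function $h$ decreases strictly from $\infty$ to $h_*$ over $]0,t_*]$, and increases strictly towards $1$ over $[t_*,\infty[$. For $H\geqslant h_*$, let $t_-(H)$ be the solution of $h(t)=H$ in $]0,t_*]$. The function $t_-$ is continuous and strictly decreasing.

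**Lemma 2.2.1**

*If $N$ is of finite type $0$, $1$ or $2$, then $M(N)$ has a CMC foliation. In the first two cases there is one whose leaves satisfy $H\leqslant1$.*

**Proof:** In type $0$, the deck group is finite and preserves a round metric, and we use the level sets of the radius. In type $1$, it acts freely on $\mathbb R^n$ by similarities, hence by isometries, and we use the level sets of $r$. In type $2$, it preserves $\{0,\infty\}$, and we use the tubes. $\square$

**2.3 - Epstein hypersurfaces.** Let $g$ be a metric in the conformal class of $N$. Let $\psi$ be the lift of $\phi$ to the future light cone which induces $g$. Let $\psi^*$ be the null vector field determined by $\langle\psi^*,\psi\rangle=-1$ and $\langle\psi^*,d\psi\rangle=0$. The Gauss equation of $\psi$ gives the standard relation $d\psi^*=-d\psi\circ P$. For $r>0$, put $\epsilon:=r^2/2$ and

$$X_r:=\frac1r\psi-\frac r2\psi^*,\qquad\nu_r:=\frac1r\psi+\frac r2\psi^*.\tag{2.7}$$

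Then $X_r$ takes values in $\mathrm{dS}$, and

$$dX_r=r^{-1}d\psi\circ(\mathrm{Id}+\epsilon P),\qquad d\nu_r=r^{-1}d\psi\circ(\mathrm{Id}-\epsilon P).$$

Thus, as long as $\epsilon\|P\|<1$, the map $X_r$ is a spacelike immersion with future unit normal $\nu_r$. If $\mu_1,\cdots,\mu_n$ are the eigenvalues of $P$, its mean curvature is

$$H=\frac1n\sum_i\frac{1-\epsilon\mu_i}{1+\epsilon\mu_i}=1-\frac{2\epsilon}n\mathrm{Tr}(P)+\frac{2\epsilon^2}n\sum_i\frac{\mu_i^2}{1+\epsilon\mu_i}.\tag{2.8}$$

As $r$ decreases to $0$, the balls $X_r(y)$ shrink to $\phi(y)$. Since $N$ is compact, for small $r$ they all lift to balls of $Y$, and we obtain a spacelike immersion of $N$ into $M(N)$. Its projection to a Cauchy hypersurface along a timelike flow is a covering which induces an isomorphism of fundamental groups. Its image is therefore itself a Cauchy hypersurface, which we denote by $E_r$. Every compact subset of $M(N)$ lies in the past of $E_r$ for small $r$, and the mean curvature of $E_r$ tends uniformly to $1$.

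**Lemma 2.3.1**

*If $N$ is $\delta$-positive, then $M(N)$ contains a Cauchy hypersurface with $H\leqslant1-\delta^2/4n^2$.*

**Proof:** Let $g$ be as in the definition of $\delta$-positivity. By Theorem 2.1.4, $Y$ is the complement of a closed subset $\Lambda$ of $\mathbb S^n$.

We claim that the balls $X_r(y)$ omit $\Lambda$ for all $\epsilon<1$. If not, by compactness of $N$, there is a least $r$ for which one of them meets $\Lambda$, say at $[\xi]$. The function $\langle X_r,\xi\rangle$ is then non-positive over $Y$ and vanishes at some point $y$. At this point $\xi$ is orthogonal to $X_r$ and to the image of $dX_r$. It is thus a multiple of $\nu_r$, which is impossible because $\xi$ is null.

Hence $E_r$ is defined for all $\epsilon<1$. Take $\epsilon=\delta/4n\leqslant1/4$. By (2.8), $H\leqslant1-2\epsilon\delta/n+4\epsilon^2=1-\delta^2/4n^2$. $\square$

## 3 - A priori estimates and compactness.

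**3.1 - Height estimates.** Our first estimate holds for every $N$.

**Lemma 3.1.1**

*Let $\Sigma$ be a Cauchy hypersurface of constant mean curvature $H$. If its lift $\tilde\Sigma$ contains a point at lorentzian distance $\ell>0$ to the future of some $X\in\tilde M$, then $H\leqslant\coth(\ell)$.*

**Proof:** The causal future of $X$ in $\tilde M$ is isometric to that of a point of $\mathrm{dS}$, and it meets $\tilde\Sigma$ in a compact set. The distance from $X$ attains a maximum $\ell'\geqslant\ell$ over this set, and the maximum principle gives $H\leqslant\coth(\ell')$. $\square$

For the rest of this chapter, we suppose that $\phi$ is injective. We identify $Y$ with its image $\Omega$, and we suppose that $\Lambda:=\mathbb S^n\setminus\Omega$ contains $\infty$ and at least one other point. Let $\rho(x)$ be the euclidean distance from $x$ to $\Lambda\setminus\{\infty\}$, so that

$$\tilde M=\{(x,r)\mid0<r<\rho(x)\}.$$

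Let $\Sigma$ be a Cauchy hypersurface of constant mean curvature $H$. Vertical segments are inextendible timelike curves of $\tilde M$, so $\tilde\Sigma$ is the graph over $\Omega$ of a function $u$ with $0<u<\rho$. Extended by zero, $u$ is $1$-Lipschitz over $\mathbb R^n$. Applying Lemma 3.1.1 to the points $(x,R)$, and letting $R$ tend to $\rho(x)$, we obtain, for all $x\in\Omega$,

$$H\leqslant\frac{\rho(x)^2+u(x)^2}{\rho(x)^2-u(x)^2}.\tag{3.1}$$

**Lemma 3.1.2**

*We have $H\geqslant h_*$, and $t_{p,q}\geqslant t_-(H)$ over $\tilde\Sigma$ for all distinct $p,q\in\Lambda$. In particular,*

$$u\leqslant\rho/\cosh(t_-(H)).\tag{3.2}$$

**Proof:** Let $T$ be the infimum of $t_{p,q}(X)$ over all such $p$, $q$ and all $X\in\tilde\Sigma$. By invariance, we may restrict $X$ to a compact set. Over this set, $t_{p,q}$ tends uniformly to infinity as $p$ and $q$ approach one another. The infimum is therefore attained, and some tube of height $T$ touches $\tilde\Sigma$ from the past. Hence $h(T)\leqslant H$, which gives the first two assertions. The last follows on taking $q=\infty$. $\square$

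**Lemma 3.1.3**

*If $H<1$, then $\tilde\Sigma$ contains a ball of radius at least $\arccos(H)$ in the standard round metric.*

**Proof:** By (3.2), the round radius of $(x,u(x))$ tends to $0$ as $x$ tends to any point of $\Lambda$, including $\infty$. It thus attains a maximum $\alpha$. The hypersurface of all balls of radius $\alpha$ touches $\tilde\Sigma$ from the past, so that $\cos(\alpha)\leqslant H$. $\square$

We will also describe graphs in the coordinates (2.2). Let $u:\mathbb R^n\to[0,\infty[$ be any $1$-Lipschitz function with $\limsup_{x\to\infty}u(x)/|x|<1$. For fixed $(s,\omega)$, the quantity $r-u(x)$ is strictly decreasing in $\eta$, positive near $-\infty$, and non-positive at $\eta=0$. It therefore vanishes at a unique value $\eta=f(s,\omega)\in]-\infty,0]$.

We call $f$ the **profile** of $u$, and we denote by $\tau(s,\omega)\in]0,\infty]$ the corresponding value of $t$. The profile is continuous. It vanishes exactly where $u(e^s\omega)=0$, and it describes the part of the graph where $u(x)<|x|$. By the same monotonicity, locally uniform convergence within this class of functions implies locally uniform convergence of profiles.

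**3.2 - Reflection.** We return to the graph $u$ of $\tilde\Sigma$.

**Lemma 3.2.1**

*If $x\in\Omega$ and $y\in\mathbb R^n$ satisfy $|x-y|^2-u(x)^2<\rho(y)^2$, then*

$$\langle x-y,Du(x)\rangle<u(x).\tag{3.3}$$

**Proof:** When $|x-y|\leqslant u(x)$, this follows from $|Du|<1$. Otherwise $\rho(y)>0$. Translate $y$ to the origin, let $f$ be the profile of $u$, and put $s_1:=\log\rho(0)$. Where $f<0$, and in particular for $s<s_1$, the profile is smooth, and $\partial_sf$ has the sign of $u-\langle x,Du\rangle$. Since $e^{2s}=|x|^2-u^2$ on the graph, we must show that $\partial_sf>0$ for $s<s_1$.

We first examine the two ends of the cylinder. By (3.2), $u\leqslant c|x|+C$ for some $c<1$. As $s$ tends to $-\infty$, the corresponding points $x$ thus remain bounded and accumulate on the compact set $\{|x|=u(x)\}$. Over this set, $u>0$ and $u-\langle x,Du\rangle>0$. Consequently $f$ tends uniformly to $-\infty$, and there exists $s_0$ such that $\partial_sf>0$ for $s\leqslant s_0$. On the other hand, since $-\tanh(f)=u/|x|$, the profile is bounded below over $\{s\geqslant s_0\}$.

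For $\lambda<s_1$ and $s\leqslant\lambda$, define

$$w_\lambda(s,\omega):=f(2\lambda-s,\omega)-f(s,\omega).$$

By the preceding paragraph, $w_\lambda\geqslant0$ for all sufficiently negative $\lambda$. Moreover, $w_\lambda$ tends to $+\infty$ as $s$ tends to $-\infty$, locally uniformly in $\lambda$.

Suppose that $w_\lambda\geqslant0$. Near any zero of $w_\lambda$, both terms are negative and therefore smooth. They solve the same elliptic equation, because $s\mapsto2\lambda-s$ is an isometry of (2.3) preserving time orientation. By the strong maximum principle, the zero set of $w_\lambda$ in $\{s<\lambda\}$ is open as well as closed, and so it is empty. By Hopf's boundary lemma, $\partial_sf>0$ along $\{s=\lambda\}$.

It follows that $w_{\lambda'}\geqslant0$ for all $\lambda'$ near $\lambda$. Indeed, this holds near $s=\lambda$ because $\partial_sf>0$ there, near $-\infty$ by the limit above, and in between by compactness. The set of $\lambda<s_1$ for which $w_\lambda\geqslant0$ is thus non-empty, open and closed, and the result follows. $\square$

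**Corollary 3.2.2**

*Over $\Omega$,*

$$|Du|\leqslant\frac{2u\rho}{u^2+\rho^2}.\tag{3.4}$$

**Proof:** Suppose that $k:=|Du(x)|>0$, and put $y:=x-uDu/k^2$. Then (3.3) fails, so that $\rho(y)\leqslant u\sqrt{1-k^2}/k$. Since $\rho(x)\leqslant|x-y|+\rho(y)$,

$$k\rho(x)-u\leqslant u\sqrt{1-k^2}.$$

If the left-hand side is positive, squaring yields (3.4). Otherwise $k\leqslant u/\rho$, which implies (3.4) because $u<\rho$. $\square$

**3.3 - Compactness.** Consider a sequence $(N_m,\Lambda_m,u_m,H_m)$ of data as above, with $0,\infty\in\Lambda_m$. Suppose that $\Lambda_m$ converges to $\Lambda_\infty$ in the Hausdorff sense, and that $H_m$ converges to $H$.

**Theorem 3.3.1**

*A subsequence of $(u_m)$ converges locally uniformly over $\mathbb R^n$ to a $1$-Lipschitz function $u$, which vanishes on $\Lambda_\infty\setminus\{\infty\}$ and satisfies $u(x)\leqslant|x|/\cosh(t_-(H))$. Furthermore,*

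*(1) over $\{u>0\}$, the convergence is smooth, and the graph of $u$ is spacelike of constant mean curvature $H$;*

*(2) if $H<1$, then $u$ does not vanish identically; and*

*(3) if $\Lambda_\infty=\{0,\infty\}$ and $u$ does not vanish identically, then $u$ is positive and radial over $\mathbb R^n\setminus\{0\}$.*

**Proof:** The first statement follows from (3.2) and the Arzelà–Ascoli theorem.

By (3.2) and (3.4), $|Du_m|\leqslant k$ for some fixed $k<1$. Equation (2.1) is then uniformly elliptic over compact subsets of $\{u>0\}$, and (1) follows by interior regularity theory (see [9]).

Suppose that $H<1$. Lemma 3.1.3 yields balls $(x_m,u_m(x_m))$ whose round radii are bounded below. Since $u_m(x)\leqslant c|x|$ for some fixed $c<1$, the points $x_m$ are bounded and $u_m(x_m)$ is bounded away from $0$. This proves (2).

Finally, suppose that $\Lambda_\infty=\{0,\infty\}$. By (3.4), $|D\log u_m|\leqslant2/\rho_m$, so that $u$ is either identically zero or positive over $\mathbb R^n\setminus\{0\}$. In the latter case, choose $x\neq0$ and $z\perp x$, and put $y:=x+z$. Since $|z|^2-u(x)^2<|y|^2$, Lemma 3.2.1 applies for large $m$, and in the limit $-\langle z,Du(x)\rangle\leqslant u(x)$. As $z\perp x$ is arbitrary, $Du(x)$ is parallel to $x$. This proves (3). $\square$

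**Corollary 3.3.2**

*Under the hypotheses of this chapter, the mean curvature of a CMC foliation of $M(N)$ depends continuously on the leaf.*

**Proof:** The graphs of a convergent sequence of leaves converge pointwise to that of the limit leaf. By (3.1) and Lemma 3.1.2, their mean curvatures are bounded. By Theorem 3.3.1(1), every accumulation point is the mean curvature of the limit leaf. $\square$

**3.4 - The gap.** In finite type $2$, the value $h_*$ is attained by a tube. We now show that a third point of $\Lambda$ keeps the mean curvature uniformly away from this value.

**Theorem 3.4.1, Gap**

*There exists $H_0\in]h_*,1[$, depending only on $n$, such that, if $\phi$ is injective and $\Lambda$ has at least three points, then every CMC Cauchy hypersurface of $M(N)$ satisfies $H\geqslant H_0$.*

**Proof:** Otherwise, by Lemma 3.1.2, there is a sequence of such hypersurfaces with $H_m\to h_*$. We may suppose that every $\Lambda_m$ contains $0$, $\infty$ and a fixed unit vector $e$, and that these sets converge. Let $u$ be a limit given by Theorem 3.3.1, and let $f$ be its profile. Then $f$ is bounded, vanishes at $(0,e)$, and does not vanish identically. Where $f<0$, its graph is smooth and spacelike with mean curvature $h_*$.

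We claim that $\mu(s):=\min_\omega f(s,\omega)$ is concave. If not, $\mu$ passes strictly below one of its chords. Tilting this chord slightly if it is horizontal, and then lowering it, we obtain an affine function of slope $\sigma\neq0$ which touches $\mu$ from below at an interior point where $\mu<0$. Its graph touches that of $f$ from the past at a smooth point, and in particular $|\sigma|<1$. By (2.5) and the maximum principle, $h(t)/\sqrt{1-\sigma^2}\leqslant h_*$ at this point. This is impossible, and the claim follows.

Being bounded and concave, $\mu$ is constant, and it is negative because $f\not\equiv0$. The tube $\{\eta=\mu\}$ has mean curvature at least $h_*$ and touches the graph of $f$ from the past. By the maximum principle, $\{f=\mu\}$ is open. It is also closed, so that $f\equiv\mu$, contradicting $f(0,e)=0$. $\square$

## 4 - Necks and non-existence.

**4.1 - Radial solutions.** A **radial solution** of mean curvature $H>h_*$ is a smooth function $\tau:\mathbb R\to[t_-(H),\infty[$ whose graph $t=\tau(s)$ is spacelike with constant mean curvature $H$. We say that $\tau$ has a **bump** whenever there exist $s_0<s_1<s_2$ such that

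$$\tau(s_0),\ \tau(s_2)<t_*<\tau(s_1).\tag{4.1}$$

**Lemma 4.1.1**

*Let $\tau$ be a radial solution of mean curvature $H$.*

*(1) If $H<1$, then $\tau$ is bounded. If, in addition, $\tau$ has no bump, then either $\tau\equiv t_-(H)$, or $\tau\geqslant t_*$ everywhere.*

*(2) If $H\geqslant1$, then either $\tau\equiv t_-(H)$, or $\tau$ is unbounded.*

**Proof:** Put $f:=\log\tanh(\tau/2)$, so that $\tau'=\sinh(\tau)f'$. By (2.5), the quantity

$$E:=\frac{\cosh^{n-1}(\tau)\sinh(\tau)}{\sqrt{1-f'^2}}-H\cosh^n(\tau)$$

is constant. Define $V(t):=\cosh^n(t)(\tanh(t)-H)$. Then $V(\tau)\leqslant E$, with equality exactly where $\tau'=0$, and

$$V'(t)=n\cosh^{n-1}(t)\sinh(t)\,(h(t)-H).\tag{4.2}$$

When $H<1$, $V$ tends to infinity, and $\tau$ is therefore bounded. Constant solutions satisfy $h(\tau)=H$, and both assertions are clear for them.

Suppose now that $\tau$ is bounded and non-constant, with infimum $a$ and supremum $b$. Each of these values is approached along a sequence where $\tau'$ tends to $0$, so that $V(a)=V(b)=E$. If $H\geqslant1$, then $V$ is strictly decreasing over $[t_-(H),\infty[$, which is a contradiction. This proves (2).

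If $H<1$, let $t_+>t_*$ be the second solution of $h(t)=H$. Since $V$ is strictly decreasing over $[t_-(H),t_+]$, we have $b>t_+$, and so $V'(b)>0$. The value $b$ is thus a simple turning point, and it is attained at some $s_1$. By uniqueness for ordinary differential equations, $\tau$ is symmetric about $s_1$. If $a<t_*$, it therefore has a bump. This proves (1). $\square$

**4.2 - Long necks.** We now compare three leaves of a hypothetical foliation.

**Proof of Theorem 1.2.2:** Suppose that $(N_m)$ is a sequence of non-elementary, $\delta$-positive manifolds with essential necks of length $2L_m\to\infty$, and that every $M(N_m)$ has a CMC foliation.

By Theorem 2.1.4, the developing maps are injective, and each $\Lambda_m$ has at least three points. By Liouville's theorem, we may suppose that a lift of the neck is the annulus $\{e^{-L_m}<|x|<e^{L_m}\}$. Since the neck is essential, $\Lambda_m$ meets both complementary balls. After applying Möbius maps which tend to the identity, we have $0,\infty\in\Lambda_m$ and $\Lambda_m\to\{0,\infty\}$.

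By Theorem 3.4.1, all leaves have mean curvature at least $H_0$. By Theorem 3.3.1, any sequence of leaves with bounded mean curvature subconverges either to $u\equiv0$ or to a radial solution. In the second case, we call this solution a **limit leaf**.

We first show that no limit leaf has a bump. Suppose that leaves $\Sigma_m$ converge to a solution satisfying (4.1), and consider the compact piece of tube

$$C:=\{t=t_*,\ s_0\leqslant s\leqslant s_2\}.$$

For large $m$, the set $C$ is contained in $\tilde M_m$, it meets $\tilde\Sigma_m$, and its boundary lies strictly in the future of $\tilde\Sigma_m$. The earliest lifted leaf meeting $C$ is no later than $\tilde\Sigma_m$. It therefore touches $C$ from the past at an interior point, and its mean curvature is at most $h(t_*)=h_*$. This contradicts Theorem 3.4.1.

We now choose the three leaves, passing to subsequences as necessary. Put $\kappa:=\delta^2/8n^2$.

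*The first leaf.* By Lemmas 2.3.1 and 2.1.1, there are leaves $\Sigma^1_m$ of mean curvature at most $1-2\kappa$. By Theorem 3.3.1(2), they converge to a limit leaf $\tau_1$, of mean curvature $H_1\leqslant1-2\kappa$. By Lemma 4.1.1, $\tau_1$ is bounded.

*The second leaf.* Fix $a\in]t_-(H_0),t_*[$, and fix a point with $s=0$ and $t=a$. For large $m$, this point lies in $\tilde M_m$. Let $\Sigma_m^2$ be the leaf through it. By (3.1), these leaves have bounded mean curvature, and so they converge to a limit leaf $\tau_2$ with $\tau_2(0)=a$. Its mean curvature $H_2$ is at least $H_0$, so that

$$t_-(H_2)<\tau_2(0)<t_*.$$

Since $\tau_2$ has no bump, Lemma 4.1.1 shows that $H_2\geqslant1$ and that $\tau_2$ is unbounded. In particular, $\tau_2>\tau_1$ somewhere. The leaves of a foliation are totally ordered, so $\Sigma^1_m$ lies in the past of $\Sigma^2_m$ for large $m$.

*The third leaf.* By Corollary 3.3.2, for large $m$ there is a leaf between $\Sigma_m^1$ and $\Sigma_m^2$ of mean curvature $1-\kappa$. These leaves converge to a limit leaf $\tau_3$ with $\tau_1\leqslant\tau_3\leqslant\tau_2$. Since $\tau_3(0)\leqslant a<t_*$, and since $\tau_3$ has no bump, Lemma 4.1.1 gives $\tau_3\equiv t_-(1-\kappa)$.

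However, $t_-$ is strictly decreasing, so that

$$\tau_3\equiv t_-(1-\kappa)<t_-(H_1)\leqslant\tau_1.$$

This contradicts $\tau_1\leqslant\tau_3$, and completes the proof. $\square$

**4.3 - Connected sums.** It remains to construct long necks whilst keeping $\delta$ fixed. The following construction is classical.

**Lemma 4.3.1**

*Let $N$ be closed and conformally flat with positive scalar curvature, and choose $p\in N$. There exists a conformal metric of positive scalar curvature over $N\setminus\{p\}$ for which a punctured neighbourhood of $p$ is isometric to $]0,\infty[\times\mathbb S^{n-1}$.*

**Proof:** Let $g$ be the given metric, and let $G>0$ be the Green function of its conformal laplacian with pole at $p$. The metric $(1+G)^{4/(n-2)}g$ has positive scalar curvature. In a conformal chart $\{|x|\leqslant1\}$ about $p$, it has the form $v^{4/(n-2)}|dx|^2$, where $\Delta v<0$ and $v\geqslant c|x|^{2-n}$ for some $c>0$.

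The function $w:=C|x|^{(2-n)/2}$ also satisfies $\Delta w<0$, and it defines a cylindrical metric. For large $C$, we have $w>v+1$ near $\{|x|=1\}$, whilst $w<v-1$ near $0$. Let $\chi$ be a smooth, convex function equal to $|\cdot|$ outside $[-\alpha,\alpha]$, where $\alpha>0$ is small, and put

$$\hat v:=\tfrac12\big(v+w-\chi(v-w)\big).$$

This function is positive, and since $|\chi'|\leqslant1$ and $\chi''\geqslant0$, it satisfies $\Delta\hat v<0$. It equals $v$ near $\{|x|=1\}$ and $w$ near $0$. The result follows on replacing $v$ by $\hat v$ and rescaling. $\square$

**Proof of Theorem 1.1.1:** Apply Lemma 4.3.1 to $N_1$ and $N_2$, truncate the two ends, and join them by a cylinder of arbitrary length. The resulting metrics on $N:=N_1\#N_2$ are conformally flat. Their curvature bounds, and the positive minimum of their scalar curvature, do not depend on the length of the cylinder. They are thus $2\delta$-positive for some fixed $\delta$.

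Since both fundamental groups are non-trivial, the cylinder is an essential neck. Since they are not both of order $2$, their free product has infinitely many ends, and $N$ is non-elementary.

Let $L$ be given by Theorem 1.2.2 for this $\delta$, and choose a cylinder of length $2L+2$. Every sufficiently close conformally flat metric is $\delta$-positive. Its developing map may be taken close to the original one over a compact part of the lifted neck, so that it has an essential neck of length $2L$. Theorem 1.2.2 therefore applies to all such metrics. $\square$

## 5 - Existence.

**5.1 - Time functions.** Hypersurfaces of mean curvature greater than $1$ satisfy the usual comparison principle.

**Lemma 5.1.1**

*Let $\Sigma$ and $\Sigma'$ be Cauchy hypersurfaces of a de Sitter spacetime. If $H_\Sigma\leqslant c\leqslant H_{\Sigma'}$ for some constant $c>1$, then $\Sigma'$ lies in the causal past of $\Sigma$.*

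**Proof:** Otherwise there is a future-directed geodesic of maximal length $\ell>0$ from $\Sigma$ to $\Sigma'$. Near this geodesic, push $\Sigma$ forward and $\Sigma'$ backward by $\ell/2$ along their normals. By maximality, the resulting hypersurfaces are smooth near the midpoint, where the second touches the first from the past.

Along the normal flow, $\dot A=\mathrm{Id}-A^2$, so that $\dot H\leqslant1-H^2$. Since $c>1$, the first hypersurface has $H<c$ at the midpoint and the second has $H>c$. This contradicts the maximum principle. $\square$

We recall that, under a normal variation with velocity $w\nu$,

$$n\dot H=Jw:=\Delta w-(|A|^2-n)w.\tag{5.1}$$

**Lemma 5.1.2**

*Suppose that $N$ is not of finite type $0$ or $1$. For all $c>1$, there exists a unique Cauchy hypersurface $\Sigma_c$ of constant mean curvature $c$. For all $c_0>1$, the family $(\Sigma_c)_{c\geqslant c_0}$ smoothly foliates the causal past of $\Sigma_{c_0}$, with $c$ decreasing towards the future.*

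**Proof:** Theorem 2.1.3 yields a Cauchy hypersurface with $H>c$. For small $r$, the hypersurface $E_r$ lies in its future and has $H<c$. Existence follows by Theorem 2.1.2, and uniqueness by Lemma 5.1.1.

Over $\Sigma_c$ we have $|A|^2\geqslant nc^2>n$. The operator $J$ is therefore invertible, and the solution of $Jw=n$ is negative. By the implicit function theorem, $\Sigma_c$ varies smoothly and moves with non-zero speed towards the past as $c$ increases.

Finally, every point $X$ lies at some positive distance $\ell$ to the future of another point. By Lemma 3.1.1, $X$ lies in the future of $\Sigma_c$ whenever $c>\coth(\ell)$. The result follows by continuity. $\square$

**Proof of Theorem 1.2.1:** Suppose that $\mathrm{Yam}(N)>0$, and consider any CMC foliation. By Lemmas 2.3.1 and 2.1.1, some leaf $\Sigma$ has mean curvature $c<1$. For small $r$, the hypersurface $E_r$ lies in the future of $\Sigma$ and has $H>c$. By Lemma 2.1.1, some later leaf has mean curvature greater than $c$. There is thus no CMC time function.

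If $N$ is of finite type $1$, then $M(N)$ is foliated by hypersurfaces with $H=1$. By Lemma 2.1.1, every CMC Cauchy hypersurface has $H=1$, and again there is no CMC time function.

Suppose finally that $\mathrm{Yam}(N)\leqslant0$ and that $N$ is not of finite type $1$. In particular, $N$ is not of finite type $0$. Choose a conformal metric of non-positive scalar curvature. It is not flat, so $P$ does not vanish identically.

Let $X$ be any point of $M(N)$, and choose $r$ so small that $X$ lies strictly in the past of $E_r$. By (2.8), $E_r$ has $H\geqslant1$, with strict inequality somewhere. The function $|A|^2-n$ is then non-negative and not identically zero, so that $Jw=1$ has a solution. A small variation in the direction $w\nu$ yields a Cauchy hypersurface, still in the future of $X$, with $H>1$ everywhere. By Lemma 5.1.1, it lies in the causal past of $\Sigma_c$ for $c$ close to $1$. By Lemma 5.1.2, $X$ lies on a leaf.

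The family $(\Sigma_c)_{c>1}$ thus foliates the whole of $M(N)$. By Lemma 2.1.1, any CMC Cauchy hypersurface has $H>1$, and by uniqueness it is a leaf. $\square$

**5.2 - Persistence.** We now attach the foliation of Lemma 5.1.2 to one constructed near infinity.

**Proof of Theorem 1.2.3:** Let $g_0$ be a scalar flat metric representing $N$, and represent $N'$ by a metric $g$ close to $g_0$. Consider the equation

$$\mathrm{Tr}\big(P(\mathrm{Id}+\epsilon P)^{-1}\big)=b,\tag{5.2}$$

where $P$ is the Schouten endomorphism of $e^{2v}g$. The unknowns are a constant $b$ and a function $v\in C^{2,\alpha}$ of zero mean with respect to $g_0$.

At $(\epsilon,g)=(0,g_0)$, the pair $(v,b)=(0,0)$ is a solution, and the linearisation $(v,b)\mapsto-\Delta v-b$ is an isomorphism onto $C^{0,\alpha}$. The implicit function theorem yields solutions depending smoothly on $(\epsilon,g)$, and these are smooth by elliptic regularity. Choose $\epsilon_0>0$ and a neighbourhood of $g_0$ such that, for $0<\epsilon\leqslant\epsilon_0$, we have $|2\epsilon\,\partial_\epsilon v|<1$ and the Epstein hypersurface $F_\epsilon$ of $e^{2v}g$ with parameter $r=\sqrt{2\epsilon}$ is defined in $M(N')$. By (2.8) and (5.2), $F_\epsilon$ has constant mean curvature $1-2\epsilon b/n$.

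We compute the normal speed of this family. Let $\psi$ be the lift associated to $g$, and put $\Psi:=e^v\psi/r$. By (2.7), $X+\nu=2\Psi$ and $\langle X,\Psi\rangle=1/2$. A variation $\dot\Psi=w\Psi$ therefore has normal speed

$$-\langle\dot X,\nu\rangle=-2\langle\dot X,\Psi\rangle=2\langle X,\dot\Psi\rangle=w.$$

With respect to the parameter $-\log(r)$, this speed is $1-2\epsilon\,\partial_\epsilon v>0$. Since the balls shrink to points as $\epsilon$ tends to $0$, the hypersurfaces $F_\epsilon$ foliate the causal future of $F_{\epsilon_0}$.

When $g=g_0$, Theorem 1.2.1 shows that $F_{\epsilon_0}$ has $H>1$. The same then holds for $g$ near $g_0$. By Lemmas 2.1.1 and 2.2.1, $N'$ is not of finite type $0$ or $1$, and Lemma 5.1.2 supplies a CMC foliation of the causal past of $F_{\epsilon_0}$. Together, the two families foliate $M(N')$. $\square$

**5.3 - Dimension 3+1.** We conclude with the topological classification.

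**Proof of Theorem 1.1.2:** Spherical space forms and $\mathbb S^2\times\mathbb S^1$ carry conformally flat metrics of positive scalar curvature. By Lemma 4.3.1, so do their connected sums. The stated condition is therefore sufficient, by Theorem 1.1.1.

Conversely, suppose that $M(N)$ has no CMC foliation. By Lemma 2.2.1 and Theorem 1.2.1, $N$ is non-elementary and $\mathrm{Yam}(N)>0$. By Gromov–Lawson [10] and Perelman [15], a closed, orientable $3$-manifold of positive scalar curvature is a connected sum of spherical space forms and copies of $\mathbb S^2\times\mathbb S^1$. The sums not listed in the theorem have virtually cyclic fundamental group, and it remains to exclude this case.

By Theorem 2.1.4, $N=\Omega/\Gamma$ for a discrete group $\Gamma\cong\pi_1(N)$. If $\Gamma$ is virtually cyclic, then its domain of discontinuity $\Omega'$ is the complement of at most two points. The set $\Omega/\Gamma$ is compact and open in the connected space $\Omega'/\Gamma$, so that $\Omega=\Omega'$. This is impossible, since $N$ is non-elementary. $\square$

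**Remark 5.3.1.** Three different behaviours occur on $(\mathbb S^2\times\mathbb S^1)\#(\mathbb S^2\times\mathbb S^1)$. The Fuchsian groups of hyperbolic pairs of pants, acting on $\mathbb S^3$, define a connected family of flat conformal structures on this manifold, whose critical exponents fill $]0,1[$. By [14], the Yamabe constant is positive, zero or negative according as the exponent is less than, equal to or greater than $1/2$. Theorems 1.2.1, 1.2.3 and 1.1.1 thus yield spacetimes with a CMC time function, spacetimes with a CMC foliation but no CMC time function, and spacetimes with no CMC foliation.

## A - Bibliography.

[1] Alexandrov A. D., A characteristic property of spheres, *Ann. Mat. Pura Appl.*, **58**, (1962), 303–315

[2] Andersson L., Barbot T., Béguin F., Zeghib A., Cosmological time versus CMC time in spacetimes of constant curvature, *Asian J. Math.*, **16**, no. 1, (2012), 37–87; see also arXiv:math/0604486 and arXiv:math/0701452

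[3] Bartnik R., Remarks on cosmological spacetimes and constant mean curvature surfaces, *Comm. Math. Phys.*, **117**, (1988), 615–624

[4] Caffarelli L., Gidas B., Spruck J., Asymptotic symmetry and local behavior of semilinear elliptic equations with critical Sobolev growth, *Comm. Pure Appl. Math.*, **42**, (1989), 271–297

[5] Chodosh O., Li C., Generalized soap bubbles and the topology of manifolds with positive scalar curvature, *Ann. Math.*, **199**, (2024), 707–740

[6] Chruściel P. T., Isenberg J., Pollack D., Initial data engineering, *Comm. Math. Phys.*, **257**, (2005), 29–42

[7] Epstein C. L., Envelopes of horospheres and Weingarten surfaces in hyperbolic 3-space, preprint, Princeton, (1984)

[8] Gerhardt C., H-surfaces in Lorentzian manifolds, *Comm. Math. Phys.*, **89**, (1983), 523–553

[9] Gilbarg D., Trudinger N. S., *Elliptic partial differential equations of second order*, Springer Verlag, (2001)

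[10] Gromov M., Lawson H. B., Positive scalar curvature and the Dirac operator on complete Riemannian manifolds, *Publ. Math. IHÉS*, **58**, (1983), 83–196

[11] Kulkarni R. S., Pinkall U., A canonical metric for Möbius structures and its applications, *Math. Z.*, **216**, (1994), 89–129

[12] Labourie F., Un lemme de Morse pour les surfaces convexes, *Invent. Math.*, **141**, (2000), 239–297

[13] Mazzeo R., Pacard F., Constant curvature foliations in asymptotically hyperbolic spaces, *Rev. Mat. Iberoam.*, **27**, (2011), 303–333

[14] Nayatani S., Patterson–Sullivan measure and conformally flat metrics, *Math. Z.*, **225**, (1997), 115–131

[15] Perelman G., Ricci flow with surgery on three-manifolds, arXiv:math/0303109

[16] Scannell K. P., Flat conformal structures and the classification of de Sitter manifolds, *Comm. Anal. Geom.*, **7**, (1999), 325–345

[17] Schoen R., On the number of constant scalar curvature metrics in a conformal class, in *Differential geometry*, Pitman Monogr. Surveys Pure Appl. Math., **52**, (1991), 311–320

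[18] Schoen R., Yau S. T., Conformally flat manifolds, Kleinian groups and scalar curvature, *Invent. Math.*, **92**, (1988), 47–71

[19] Smith G., On the asymptotic Plateau problem in Cartan–Hadamard manifolds, arXiv preprint, (2021)

[20] Ye R., Global existence and convergence of Yamabe flow, *J. Diff. Geom.*, **39**, (1994), 35–50
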